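\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Conv}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spinc}{$\text{spin}^\text{c}$}

\begin{document}

\title{A short proof that there are finitely many lensbordant surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fung proved that if a knot in $S^3$ has $\nu^+\neq 0$, then only finitely many of its positive integer surgeries are rational homology cobordant to lens spaces. This paper gives a short proof. The tools are Donaldson's theorem, the sharpness of linear plumbings, and the Ni--Wu formula for $d$-invariants. Neither changemaker lattices nor the classification of lens spaces up to rational homology cobordism is needed. The same method bounds the slope by $4\nu^++5$, also when the lens space is replaced by the double branched cover of a non-split alternating link.
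\end{abstract}

\maketitle

\section{Introduction}

A non-trivial knot in $S^3$ has very few integer surgeries that yield lens spaces. The Cyclic Surgery Theorem \cite{CGLS} limits their number, and a theorem of Rasmussen \cite{Ras} bounds their slopes by $4g(K)+3$. Fung \cite{Fung} asked how much of this survives rational homology cobordism, and introduced the following term.

\begin{Def}\cite[Def. 1.1]{Fung}
For a positive integer $m$, the $m$-surgery on a knot $K\subset S^3$ is called \textit{lensbordant} if there is a smooth rational homology cobordism between it and some lens space.
\end{Def}

Every positive integer surgery on a slice knot is lensbordant. Fung's main theorem says that the concordance invariant $\nu^+$, recalled in Section 2, rules out this kind of behavior.

\begin{Th}\cite[Th. 1.3]{Fung}\label{finite}
A knot $K\subset S^3$ with $\nu^+(K)\neq 0$ has only finitely many lensbordant surgeries.
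\end{Th}

The purpose of this paper is to give a short proof of Theorem~\ref{finite}. It is carried out in Section 3, after one preparatory lemma in Section 2.

The proof in \cite{Fung} first replaces the lens space by a reduced one, using work of Aceto, Celoria, and Park \cite{ACP} that rests on Lisca's classification \cite{Lisca1,Lisca2}. This writes the slope as $r^2p$, where $p$ is the order of $H_1$ of the reduced lens space. It then determines the homology of the cobordism and the \spinc\ structures that extend over it, and extracts a changemaker vector in the sense of Greene \cite{Greene}. The case $r\geq 2$ is settled by an inequality, and the case $r=1$ by McCoy's analysis of changemaker lattices \cite{McCoy}.

We use the plumbing of the opposite sign, and none of these steps is required. Attaching the cobordism to the \emph{positive}-definite plumbing gives a filling $X$ of the $m$-surgery. When $m$ is large, blowing up an immersed disk for $K$ gives a cap for $X$ whose lattice embeds in $\Z^M$ in only one way. This confines the lattice of $X$ to $\langle m\rangle\oplus\Z^n$. Sharpness of the plumbing then produces a $d$-invariant of size at least $(m-1)/4$, which is possible only if $\nu^+(K)=0$.

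Using both plumbings, we also obtain:

\begin{Th}\label{bound}
Let $K\subset S^3$ be a knot with $\nu^+(K)\neq 0$, and let $m$ be a positive integer. Suppose that the $m$-surgery on $K$ is smoothly rational homology cobordant to a lens space or, more generally, to the double branched cover of a non-split alternating link. Then
$$m\leq 4\nu^+(K)+5.$$
\end{Th}

Theorem~\ref{bound} is proved in Section 4, which is not needed for Theorem~\ref{finite}. Equality holds for the $9$-surgery on the right-handed trefoil, which bounds a rational homology ball \cite[Th. 1.4]{AG}. For lens spaces with $r\geq 2$, the inequality appears in \cite[Cor. 1.9]{Fung}. For connected sums of lens spaces and prime $m$, the bound $4g_4(K)+3$ is \cite[Th. 1.10]{ACP}.

The earlier argument closest to ours is due to Naseri Sadr \cite{NS}. For $m>4g_4(K)+3$, he shows that a positive-definite filling of the $m$-surgery has lattice $\langle m\rangle\oplus\Z^n$, provided that its homology is torsion-free or $m$ is square-free. He then plays this against sharpness to extend Rasmussen's bound, and our proof shares this idea. His first step relies on Owens and Strle's generalization of Elkies' theorem \cite{OSt1}. It does not apply to our filling $X$, whose homology may have torsion. We replace it by the elementary Lemma~\ref{rigid}, for which torsion is irrelevant. The cap we use is essentially the one in \cite[Th. 1(a)]{OSt2}, and controlling a filling by a cap with a unique lattice embedding is a familiar technique; see for example \cite{AMP}.

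\begin{Rem}
We do not reprove the other results of \cite{Fung}, such as the count of slopes for fixed $r$. We also do not address the conjecture made there that the number of lensbordant surgeries is bounded independently of the knot.
\end{Rem}

\begin{Conv}
Manifolds are smooth, compact, and oriented. Homology has integer coefficients unless stated otherwise. The lattice $\Z^N$ carries the positive-definite dot product and the standard basis $e_1,\dots,e_N$. We write $|v|_1=\sum_j|v_j|$.
\end{Conv}

\section{Sharpness and rational homology cobordisms}

Let $X$ be a 4-manifold whose boundary is empty or a rational homology sphere. Let $\Lambda(X)\subset H_2(X;\Q)$ be the lattice $H_2(X)/\text{torsion}$. The intersection form is non-degenerate over $\Q$, so we regard the Chern class $c_1(\s)$ of a \spinc\ structure as an element of $H_2(X;\Q)$. Two \spinc\ structures that agree on $\partial X$ differ by a class coming from $H^2(X,\partial X)\cong H_2(X)$, so their Chern classes differ by an element of $2\Lambda(X)$.

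If a closed 4-manifold $Z$ is cut along a rational homology sphere into $X$ and $X'$, then $H_2(Z;\Q)$ is the orthogonal sum of $H_2(X;\Q)$ and $H_2(X';\Q)$. The class $c_1(\s|_X)$ is the orthogonal projection of $c_1(\s)$ to the first summand.

Let $K_m$ be the $m$-surgery on $K$, where $m>0$. Let $W_m$ be its trace, obtained by attaching an $m$-framed 2-handle to $B^4$ along $K$. Then $\partial W_m=K_m$, and $H_2(W_m)$ is generated by a capped-off Seifert surface $\Sigma$ with $[\Sigma]^2=m$.

We use the following four published results.

\begin{enumerate}
\item[(A)] (Donaldson \cite{Don}.) If $Z$ is closed and positive-definite, then $\Lambda(Z)\cong\Z^N$ for some $N$. Consequently, the Chern classes of \spinc\ structures on $Z$, which are the characteristic vectors, are exactly the vectors with all entries odd.

\item[(B)] (Ozsv\'ath--Szab\'o \cite{OSz1}.) The $d$-invariant of a rational homology sphere satisfies $d(-Y,\mathfrak t)=-d(Y,\mathfrak t)$. If $\s$ is a \spinc\ structure on a rational homology cobordism from $Y$ to $Y'$, then $d(Y,\s|_Y)=d(Y',\s|_{Y'})$.

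\item[(C)] (Ozsv\'ath--Szab\'o \cite[Th. 3.4]{OSz2}; see also \cite[\S 2]{Greene}.) Let $L$ be a lens space, or the double branched cover of any non-split alternating link, with either orientation. Then $L$ bounds a positive-definite 4-manifold $P$ that is \textit{sharp}: each \spinc\ structure $\mathfrak t$ on $L$ has an extension $\s$ to $P$ with
$$c_1(\s)^2-b_2(P)=4d(L,\mathfrak t).$$
For a lens space, $P$ is the positive-definite linear plumbing.

\item[(D)] (Ni--Wu \cite[Prop. 1.6]{NW}.) Label the \spinc\ structures on $K_m$ by $i\in\{0,\dots,m-1\}$, so that a \spinc\ structure $\s$ on $W_m$ restricts to $i$ when $c_1(\s)\cdot[\Sigma]+m\equiv 2i\pmod{2m}$. There are integers $V_0\geq V_1\geq\dots\geq 0$, eventually zero and depending only on $K$, such that
\begin{equation}\label{niwu}
4d(K_m,i)=\frac{(m-2i)^2}{m}-1-8V_{\min\{i,m-i\}}.
\end{equation}
\end{enumerate}

The invariant $\nu^+(K)$ is the least $i\geq 0$ with $V_i=0$. In particular, $\nu^+(K)=0$ if and only if $V_0=0$.

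Attaching a rational homology cobordism to $P$ may destroy sharpness, because some \spinc\ structures on the new boundary may fail to extend. The following weaker property survives.

\begin{Def}\label{weak}
A \textit{weakly sharp filling} of a rational homology sphere $Y$ is a positive-definite 4-manifold $X$ with $\partial X=Y$ such that, for every \spinc\ structure $\s$ on $X$, there is some $x\in\Lambda(X)$ with
$$(c_1(\s)+2x)^2-b_2(X)=4d(Y,\s|_Y).$$
\end{Def}

\begin{Lemma}\label{filling}
If $Y$ is rational homology cobordant to a manifold $L$ as in \textup{(C)}, then both $Y$ and $-Y$ have weakly sharp fillings.
\end{Lemma}

\begin{proof}
Let $W$ be the cobordism, and let $X=P\cup_L W$. The inclusion $P\subset X$ induces an isometry $H_2(P;\Q)\cong H_2(X;\Q)$. It carries $\Lambda(P)$ into $\Lambda(X)$, and it carries $c_1(\s|_P)$ to $c_1(\s)$ for every \spinc\ structure $\s$ on $X$. Applying (C) to $\s|_L$, and then (B), we find $x\in\Lambda(P)$ with
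$$(c_1(\s|_P)+2x)^2-b_2(P)=4d(L,\s|_L)=4d(Y,\s|_Y).$$
Hence $X$ is a weakly sharp filling of $Y$. The same argument applies to $-Y$ and $-L$.
\end{proof}

\section{Proof of Theorem~\ref{finite}}

We begin with the lattices that will serve as caps.

\begin{Def}
Let $v\in\Z^N$ have non-negative entries, exactly $k$ of which are equal to $1$. We call $v$ \textit{padded} if $k\geq 6$ and $k\geq 2v_j+2$ for all $j$.
\end{Def}

\begin{Lemma}\label{rigid}
Let $v\in\Z^N$ be padded, and let $v^\perp\subset\Z^N$ be its orthogonal complement. Then every isometric embedding $\phi:v^\perp\rightarrow\Z^M$ extends to an isometric embedding $\Z^N\rightarrow\Z^M$.
\end{Lemma}

\begin{proof}
Order the coordinates so that $v_1=\dots=v_k=1$. The $N-1$ vectors
$$e_1-e_i\quad(2\leq i\leq k),\qquad w_j:=e_j-(e_1+\dots+e_{v_j})\quad(k<j\leq N)$$
lie in $v^\perp$ and are linearly independent. So it suffices to find orthonormal $f_1,\dots,f_N\in\Z^M$ such that the map $e_j\mapsto f_j$ agrees with $\phi$ on these vectors.

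The vectors $\phi(e_1-e_i)$ have square $2$ and pairwise products $1$. Thus each has two non-zero entries, and any two of them share exactly one coordinate, where they have the same sign. Two-element sets that meet pairwise in one element either have a common element or are the three sides of a triangle. We have $k-1>3$ sets, so there is a common element. Hence
$$\phi(e_1-e_i)=f_1-f_i\quad(2\leq i\leq k)$$
for some orthonormal $f_1,\dots,f_k\in\Z^M$.

For $j>k$, define $f_j:=\phi(w_j)+f_1+\dots+f_{v_j}$. For $2\leq i\leq k$ we have
$$f_j\cdot(f_1-f_i)=(w_j+e_1+\dots+e_{v_j})\cdot(e_1-e_i)=e_j\cdot(e_1-e_i)=0.$$
So $f_j$ has the same product $t\in\Z$ with each of $f_1,\dots,f_k$. Then $\phi(w_j)\cdot f_i=t$ for $v_j<i\leq k$, and therefore
$$v_j+1=\phi(w_j)^2\geq(k-v_j)t^2\geq(v_j+2)t^2.$$
This forces $t=0$, so $f_j$ is orthogonal to $f_1,\dots,f_k$. Finally, for $j,l>k$,
$$f_j\cdot f_l+\min\{v_j,v_l\}=\phi(w_j)\cdot\phi(w_l)=w_j\cdot w_l=e_j\cdot e_l+\min\{v_j,v_l\}.$$
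Hence $f_1,\dots,f_N$ are orthonormal.
\end{proof}

By a \textit{padded embedding} of $W_m$, we mean an orientation-preserving embedding in a closed positive-definite 4-manifold $Z$ such that $[\Sigma]$ is padded in some orthonormal basis of $\Lambda(Z)$.

\begin{Lemma}\label{key}
If $W_m$ has a padded embedding and $K_m$ has a weakly sharp filling, then $\nu^+(K)=0$.
\end{Lemma}

\begin{proof}
Let $W_m\subset Z$ be the embedding. Write $v=[\Sigma]\in\Lambda(Z)=\Z^N$, with $v_1=1$, and note that $v^2=m$. Let $C$ be the closure of $Z\setminus W_m$. In the exact sequence
$$H_2(C)\rightarrow H_2(Z)\rightarrow H_2(Z,C)\cong H_2(W_m,K_m)\cong\Z,$$
the second map is intersection with $\Sigma$. Hence $\Lambda(C)=v^\perp$.

Let $X$ be the weakly sharp filling. The manifold $Z':=C\cup_{K_m}X$ is closed and positive-definite. By (A) and Lemma~\ref{rigid}, we can identify $\Lambda(Z')$ with $\Z^N\oplus\Z^n$, for some $n\geq 0$, so that $\Lambda(C)$ becomes $v^\perp\oplus 0$. Taking orthogonal complements, and using that $v$ is primitive, we get
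$$H_2(X;\Q)=\Q v\oplus\Q^n,\qquad b_2(X)=n+1,\qquad\Lambda(X)\subset\Z v\oplus\Z^n.$$

The number $m-|v|_1=\sum_jv_j(v_j-1)$ is even. So the vector
$$c:=(1,\dots,1)+(m-|v|_1)e_1\in\Z^{N+n}$$
has odd entries, and $c\cdot v=m$. Choose a \spinc\ structure $\s$ on $Z'$ with $c_1(\s)=c$, and let $i$ be the label of $\s|_{K_m}$. Let $x\in\Lambda(X)$ be given by Definition~\ref{weak} for $\s|_X$, and put $c':=c+2x$.

The entries of $c'$ are odd. Since $x\in\Z v\oplus\Z^n$, the product $c'\cdot v$ is an odd multiple of $m$. The class $c_1(\s|_X)+2x$ is the orthogonal projection of $c'$ to $\Q v\oplus\Q^n$, so
$$4d(K_m,i)=\frac{(c'\cdot v)^2}{m}+\sum_{j>N}(c'_j)^2-(n+1)\geq m+n-(n+1)=m-1.$$
By (\ref{niwu}), this is possible only if $i=0$ and $V_0=0$.
\end{proof}

\begin{Lemma}\label{blowup}
Let $u$ be the unknotting number of $K$. If $m\geq 4u+6$, then $W_m$ has a padded embedding.
\end{Lemma}

\begin{proof}
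Write $S^4$ as a union of two balls $B$ and $B'$, with $K\subset\partial B$. An unknotting sequence gives an immersed disk in $B'$ with boundary $K$ and $u$ transverse double points.

Blow up each double point with a copy of $\CP$. That is, replace a small ball around the point by the disk bundle of Euler number $+1$ over $S^2$, and replace the two sheets, which are bounded by a Hopf link, by two fibers. The disk is now embedded. Its algebraic intersection number with each of the $u$ zero sections is $0$ or $\pm 2$. Say that $\pm2$ occurs $b$ times, and let $k:=m-4b\geq 6$. Blow up $k$ more points of the disk in the same way, now using one fiber at each.

We obtain a disk $D$ with boundary $K$, embedded in the complement of $B$ in $Z=\#^{u+k}\CP$. The zero sections form an orthonormal basis of $\Lambda(Z)$. If they are suitably oriented, the union of $D$ and a Seifert surface represents a vector $v$ with $k$ entries equal to $1$, $b$ entries equal to $2$, and all other entries $0$. This vector is padded. The union of $B$ and a tubular neighborhood of $D$ is the trace of a surgery on $K$, and its framing is $v^2=4b+k=m$.
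\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that the $m$-surgery on $K$ is lensbordant and $m\geq 4u+6$. By Lemma~\ref{filling}, $K_m$ has a weakly sharp filling. By Lemma~\ref{blowup}, $W_m$ has a padded embedding. Lemma~\ref{key} then gives $\nu^+(K)=0$. So if $\nu^+(K)\neq 0$, every lensbordant slope lies between $1$ and $4u+5$.
\end{proof}

\section{A bound on the surgery slope in terms of \texorpdfstring{$\nu^+$}{nu+}}

In this section we prove Theorem~\ref{bound}. The only change is that the padded embedding now comes from a weakly sharp filling of $-K_m$ instead of an immersed disk.

Let $X$ be such a filling, and write $\nu^+=\nu^+(K)$. The manifold $Z:=W_m\cup_{K_m}X$ is closed and positive-definite. By (A), we can identify $\Lambda(Z)$ with $\Z^N$ so that $v:=[\Sigma]$ has non-negative entries and $v_1$ is its smallest non-zero entry. The next lemma is a variant of \cite[Prop. 3.1]{Greene} and \cite[Th. 1.8]{Fung}.

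\begin{Lemma}\label{genus}
We have $\sum_jv_j(v_j-1)\leq 2\nu^++2(v_1-1)$.
\end{Lemma}

\begin{proof}
Let $c:=-(3,1,\dots,1)\in\Z^N$, and consider the integer
$$i:=\frac{m+c\cdot v}{2}=\frac12\sum_jv_j(v_j-1)-v_1.$$
The lemma asserts that $i<\nu^+$. Suppose instead that $i\geq\nu^+$. Then $0\leq i\leq m/2$ and $V_i=0$.

Choose a \spinc\ structure $\s$ on $Z$ with $c_1(\s)=c$. Its restriction to $K_m$ has label $i$. Let $x\in\Lambda(X)$ be given by Definition~\ref{weak} for $\s|_X$, and put $c':=c+2x$. Since $x\cdot v=0$, we have $c'\cdot v=c\cdot v=2i-m$. Split $c'$ into its components in $\Q v$ and $H_2(X;\Q)$. By (B) and (\ref{niwu}),
$$(c')^2=\frac{(m-2i)^2}{m}+(N-1)-4d(K_m,i)=N+8V_i=N.$$
The entries of $c'$ are odd, so they are all $\pm 1$. Hence $|c'\cdot v|\leq|v|_1$, which contradicts $c'\cdot v=c\cdot v=-|v|_1-2v_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
By Lemma~\ref{filling}, both $K_m$ and $-K_m$ have weakly sharp fillings, so the set-up above applies. Suppose that $m\geq 4\nu^++6$. Let $k$ be the number of entries of $v$ equal to $1$, and let
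$$S:=\sum_{v_j\geq 2}v_j(v_j-2),$$
a sum of non-negative terms. By Lemma~\ref{genus},
$$m-k=\sum_{v_j\geq 2}v_j^2=2\sum_jv_j(v_j-1)-S\leq 4\nu^++4(v_1-1)-S.$$
Therefore
\begin{equation}\label{ones}
k\geq 6-4(v_1-1)+S.
\end{equation}

If $v_1\geq 2$, then $k=0$ and $S\geq v_1(v_1-2)$. Then (\ref{ones}) gives $0\geq(v_1-3)^2+1$, which is false.

So $v_1=1$, and (\ref{ones}) reads $k\geq 6+S$. Thus $k\geq 6$, and every entry $v_j\geq 2$ satisfies
$$k\geq 6+v_j(v_j-2)=2v_j+2+(v_j-2)^2\geq 2v_j+2.$$
Hence $W_m\subset Z$ is a padded embedding. Lemma~\ref{key} gives $\nu^+=0$, contrary to the hypothesis.
\end{proof}

\end{document}
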